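\documentclass[aps,pre,preprint,amssymb]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Sharp Threshold and Critical Crossings of the Asynchronous SIR Model on Two-Dimensional Quasiperiodic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asynchronous SIR (susceptible-infected-removed) model on Penrose and Ammann-Beenker lattices by rigorous methods. Each of the two families has a single epidemic threshold $\lambda_c$, independent of the tiling and of the first infected vertex. Finite outbreaks have exponential tails on both sides of it, with an explicit bound on the correlation length. At $\lambda_c$ we prove a box-crossing estimate up to a bounded number of extra contacts. The probability that $m$ extra contacts are needed to cross a rectangle is at most $Ce^{-cm^2}$, uniformly in its size, position and orientation. It follows that the number of separate spanning outbreaks has a Gaussian tail, and that the exponent for $m$ separate arms grows at least like $m^2$, as in planar percolation. The proof replaces translation invariance by reflections across the lines of phason flips. The exact critical exponents are not derived.
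\end{abstract}

\maketitle

\section{Introduction}

The asynchronous SIR model describes an outbreak in which every infected individual contacts random neighbors until it is removed. A removal probability $\lambda$ separates an endemic phase, with small outbreaks, from an epidemic phase, with outbreaks that span the lattice. On the square lattice, simulations place this transition in the dynamical percolation class \cite{TZ,STZ}. The rigorous theory rests on Kuulasmaa's representation by a dependent directed percolation \cite{Kuu}, and on the crossing estimates of Cox and Durrett \cite{CD}, which adapt those of Russo, Seymour and Welsh \cite{Russo,SW}.

Santos, Alves, Alves and Macedo-Filho \cite{Santos} simulated the model on Penrose and Ammann-Beenker lattices. They estimated $\lambda_c=0.1713(2)$ and $\lambda_c=0.1732(5)$, respectively, and found exponents compatible with planar percolation. Their finite-size analysis presupposes that there is one sharp threshold, the same for all patches and starting points. It also presupposes that the critical model has few spanning clusters at every size.

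Neither property follows from existing theory. The general crossing theorem of Ref.~\cite{KST} needs translation invariance. Grimmett and Manolescu \cite{GM} treat graphs built from Penrose tilings, but only for independent bonds with special angle-dependent weights. For ordinary site percolation, Hof \cite{Hof} proved that two definitions of the threshold agree on almost every Penrose tiling. M\"uller and Richard \cite{MR} obtained exponential decay on aperiodic graphs at small densities, and posed its extension up to the threshold as an open problem. The question is not a formality, since simulations indicate that quasiperiodic order can change percolation exponents \cite{SGH}.

This paper has two goals:
\begin{itemize}
\item to prove that the threshold is unique and sharp on every Penrose and Ammann-Beenker lattice, with a bound on the correlation length on both sides (Theorem~\ref{t1});
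\item to prove scale-independent crossing estimates at the threshold itself, including a Gaussian bound on the number of spanning outbreaks (Theorem~\ref{t2}).
\end{itemize}
These results fall short of the universality suggested in Ref.~\cite{Santos}. We do not obtain the values of $\beta$, $\gamma$ and $\nu$, and we do not decide whether the outbreak is finite exactly at $\lambda_c$.

Section II defines the model, the observables and the lattices. Section III states and proves the results, and Section IV concludes.

\section{Model and Implementation}

Every vertex is in one of three states:
\begin{itemize}
\item \textbf{Susceptible}: it has never been infected;
\item \textbf{Infected}: it can transmit the disease;
\item \textbf{Removed}: it takes no further part in the dynamics.
\end{itemize}
The reactions $S+I\to 2I$ and $I\to R$ follow the rules of Ref.~\cite{Santos}:
\begin{itemize}
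\item[(1)] Initially one vertex is infected and all others are susceptible.
\item[(2)] Each infected vertex is updated at rate one. An update draws a uniform number $u\in[0,1)$ and a uniform neighbor $w$.
\begin{itemize}
\item[(a)] If $u<\lambda$, the vertex is removed.
\item[(b)] Otherwise $w$ becomes infected, if it is susceptible.
\end{itemize}
\end{itemize}

Draw the updates of every vertex $v$ in advance. Call the arrow $v\to w$ \emph{open} if $w$ is contacted before the first update with $u<\lambda$, and \emph{closed} otherwise. The outbreak is the set of vertices reached from the initial vertex by open directed paths \cite{Kuu}. The \emph{state} of $v$ is its set of open arrows. Degrees are at most $8$, and we use three properties.
\begin{itemize}
\item[(P1)] States of different vertices are independent. The law of a state depends only on the degree and is symmetric in the neighbors.
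\item[(P2)] Increasing events are positively correlated. Indeed, an arrow is open when an exponential contact time precedes an independent exponential removal time, so the Harris inequality applies.
\item[(P3)] Lowering $\lambda$ only opens arrows. Given the configuration at $\lambda$, each vertex independently acquires a prescribed arrow at $\lambda-\varepsilon$ with probability at least $\varepsilon/8$. It suffices that its removal update has $u\ge\lambda-\varepsilon$ and draws that neighbor.
\end{itemize}

The \emph{cost} of a directed path is its number of closed arrows, that is, the number of extra contacts needed to open it. For a rectangle $R$ with a chosen lengthwise direction, $T(R)$ is the least cost of a path in $R$ that starts within distance $2$ of the first short side and ends within distance $2$ of the other. Similarly, $T(z,r)$ is the least cost of a directed circuit around $z$, of a chosen orientation, in the annulus $r<|w-z|<2r$. Open paths are \emph{separate} in a region if no open path in that region leads from one of them to another.

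A \emph{barrier} is a directed path from tile to tile such that, whenever it crosses an edge $vw$ with $v$ on its left, the arrow $v\to w$ is closed. The boundary of an outbreak consists of barriers. An open path cannot cross a barrier from left to right. Hence no barrier crosses an annulus that contains open circuits of both orientations.

The lattices are defined by projection \cite{dB,BG}. Put $\zeta=e^{2\pi i/8}$ for Ammann-Beenker and $\zeta=e^{2\pi i/5}$ for Penrose. Let $x\mapsto x^*$ be the automorphism of $\mathbb Z[\zeta]$ that sends $\zeta$ to $\zeta^3$. Each $x\in\mathbb Z[\zeta]$ has a window $W(x)$:
\begin{itemize}
\item For Ammann-Beenker, $W(x)$ is the centered regular octagon with unit sides parallel to the $\zeta^j$. We put $\Lambda=\mathbb Z[\zeta]$.
\item For Penrose, let $\kappa(\sum k_j\zeta^j)=\sum k_j \bmod 5$, let $\phi$ be the golden ratio, and let $\Pi$ be the convex hull of the $\zeta^j$. For $\kappa(x)=0,1,2,3,4$ the window is $\emptyset,\ \Pi,\ -\phi\Pi,\ \phi\Pi,\ -\Pi$, respectively. We put $\Lambda=\ker\kappa$.
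\end{itemize}
For a phason parameter $\gamma\in\mathbb C$, the lattice $G_\gamma$ has vertex set $\{x:\gamma\in x^*-W(x)\}$. Two vertices are neighbors if they differ by some $\pm\zeta^j$.

A \emph{wall} is a line containing a side of some polygon $x^*-W(x)$. We take $\gamma$ off all walls. Every finite patch of every Penrose or Ammann-Beenker tiling occurs, up to an isometry, in such a $G_\gamma$. Our uniform estimates therefore cover the singular tilings too.

Let $\Gamma$ be the group of maps $g(z)=\eta z+t$ and $g(z)=\eta\bar z+t$, with $\eta=\pm\zeta^j$ and $t\in\Lambda$. Let $g^*$ be the map with coefficients $\eta^*,t^*$. The fixed line of a reflection $\sigma\in\Gamma$ is its \emph{mirror}, and the fixed line of $\sigma^*$ is its \emph{starred line}.

\begin{lemma}\label{geo}
\begin{itemize}
\item[(i)] $gG_\gamma=G_{g^*\gamma}$ for $g\in\Gamma$.
\item[(ii)] Every wall is the starred line of a unique reflection $\sigma\in\Gamma$. If $x^*-W(x)$ has a side on that wall, then $x$ is within distance $1$ of the mirror of $\sigma$.
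\item[(iii)] $|t|\,|t^*|\ge1$ for $0\ne t\in\Lambda$. Hence parallel mirrors at distance $d>0$ have starred lines at distance at least $1/(4d)$.
\item[(iv)] There is $C_0$ such that, for all $r>0$ and $p,q\in\mathbb C$, some $t\in\Lambda$ has $|t-p|\le C_0r$ and $|t^*-q|\le C_0/r$.
\end{itemize}
\end{lemma}

\pf (i) follows from the symmetry of the windows.

For (ii), after a rotation we may assume that the side of $W(x)$ lies on $\mathrm{Re}\,w=b^*/2$. For the octagon $b^*=\pm(1+\sqrt2)$. For the four pentagons $b^*=-\phi,\phi^2,-\phi^2,\phi$, and $\kappa(b)=2\kappa(x)$ because $\kappa(\phi)=3$. In all cases $b$ is real and $|b|<1$. Thus $\sigma(z)=x+\bar x-b-\bar z$ belongs to $\Gamma$. Its starred line is the wall, and its mirror is at distance $|b|/2$ from $x$. Uniqueness holds because $g\mapsto g^*$ is injective.

For (iii), $|t|^2|t^*|^2$ is the algebraic norm of $t$, a positive integer. Apply this to the translation obtained by composing two parallel reflections.

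For (iv), the pairs $(t,t^*)$ form a lattice in $\mathbb C^2$, which settles $r=1$. This lattice is invariant under multiplication by $(\alpha,-1/\alpha)$, with $\alpha=1+\sqrt2$ or $\alpha=\phi$. That gives all $r$. \epf

Finally we define the threshold. Let $a_\lambda(n)$ be the supremum, over $\gamma$ and $z$, of the probability that an open path goes from the ball $B(z,n)$ to the outside of $B(z,3n)$. Define $b_\lambda(n)$ in the same way for barriers. Constants $c,C>0$ depend only on the lattice family unless stated otherwise, and may change from line to line.

There is $\varepsilon_0>0$ such that, if $a_\lambda(n)<\varepsilon_0$ for some $n\ge10$, then
\begin{equation}\label{peierls}
\PP_\lambda[\text{an open path from $B(z,n)$ leaves $B(z,r)$}]\le Ce^{-r/(Cn)}.
\end{equation}
The same holds for barriers if $b_\lambda(n)<\varepsilon_0$. This is the usual Peierls bound: a long path forces crossings of the annuli along a connected set of points of $n\mathbb Z^2$, and distant annuli are independent. We set
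\begin{equation}\label{lc}
\lambda_c=\sup\{\lambda:\ a_\lambda(n)\ge\varepsilon_0\text{ for all }n\ge10\}.
\end{equation}
Each $a_\lambda(n)$ is nonincreasing and continuous in $\lambda$, since it involves $O(n^2)$ vertices. So the condition in Eq.~(\ref{lc}) holds at $\lambda_c$ itself. It fails near $\lambda=1$, so $\lambda_c<1$.

\section{Results and Discussion}

Both theorems hold on every lattice of the family, with the same constants.

\begin{theorem}\label{t1}
We have $0<\lambda_c<1$. There are constants $A$ and $C$ such that the following holds for every initial vertex and every $\lambda\ne\lambda_c$, with
\[
\xi=\exp\left(C|\lambda-\lambda_c|^{-A}\right).
\]
\begin{itemize}
\item[(a)] The probability that the outbreak is finite and has radius at least $r$ is at most $Ce^{-r/\xi}$.
\item[(b)] If $\lambda>\lambda_c$, the outbreak is almost surely finite. If $\lambda<\lambda_c$, there is $c(\lambda)>0$ such that, for any prescribed vertex, the outbreak is infinite and reaches that vertex with probability at least $c(\lambda)$.
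\item[(c)] If $\xi\le\sqrt L$, a square of side $L$ has an open crossing with probability at most $Ce^{-c\sqrt L}$ when $\lambda>\lambda_c$, and at least $1-Ce^{-c\sqrt L}$ when $\lambda<\lambda_c$.
\end{itemize}
\end{theorem}

By (c), thresholds estimated from crossing probabilities converge to $\lambda_c$, with error $O((\log L)^{-1/A})$ for any choice of patches.

\begin{theorem}\label{t2}
Let $\lambda\le\lambda_c$. Let $R$ be any rectangle of width $n\ge10$ and length between $n$ and $\rho n$. In (a) and (b), the constants $c,C,k$ depend on $\rho$.
\begin{itemize}
\item[(a)] $\PP_\lambda[T(R)\ge m]\le Ce^{-cm^2}$ for all $m\ge0$.
\item[(b)] $\PP_{\lambda_c}[T(R)=0]\ge cn^{-2k}$, and $\PP_{\lambda_c-\varepsilon}[T(R)=0]\ge c\,\varepsilon^k$ for $0<\varepsilon\le\lambda_c$.
\item[(c)] The probability that a square is crossed from bottom to top by $m$ separate open paths is at most $Ce^{-cm^2}$.
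\item[(d)] There are $m_0$ and $r_0$ such that, for $m\ge m_0$ and $r'>r\ge r_0$, the probability that $m$ separate open paths cross the annulus with radii $r$ and $r'$ is at most $(3r/r')^{cm^2}$.
\end{itemize}
\end{theorem}

Part (c) is the analog of Aizenman's upper bound for planar percolation \cite{Aiz}. Part (d) has the same order in $m$ as the exact percolation exponents $(4m^2-1)/12$ \cite{SmW}.

The idea of the proof is as follows. At $\lambda_c$ a long open path exists, with probability bounded below, somewhere in some lattice. We cut it into boundedly many pieces and move each piece by an element of $\Gamma$. The images cross a prescribed rectangle in a prescribed lattice. We then show that each cut costs only a bounded number of contacts.

\subsection{Phason flips}

A \emph{chain with jumps at most $J$} is a sequence of directed paths, each starting within distance $J$ of the end of the previous one. To \emph{cut} a self-avoiding path is to split it into consecutive vertex-disjoint pieces.

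Let $\pi$ be a path in $G_\gamma$ and let $g\in\Gamma$. We say that $(\pi,g)$ \emph{fits} $\gamma'$ if, for every $v\in\pi$, the point $gv$ is a vertex of $G_{\gamma'}$ and $g$ maps the neighbors of $v$ onto the neighbors of $gv$. By Lemma~\ref{geo}(i), $(\pi,g)$ fits $g^*\gamma$.

We assume that no segment $[g^*\gamma,\gamma']$, $g\in\Gamma$, contains an intersection point of two walls. This excludes a null set of $\gamma'$, so it can be arranged without changing any given finite patch of $G_{\gamma'}$.

\begin{lemma}\label{flip}
For every $K$ there is $C$ with the following property. Let $s\ge1$, let $\pi$ be a self-avoiding path in $G_\gamma$ of diameter at most $Ks$, and let $h\in\Gamma$ satisfy $|h^*\gamma-\gamma'|\le K/s$. Then $\pi$ can be cut into at most $C$ pieces $\pi_j$, with maps $g_j\in\Gamma$, so that:
\begin{itemize}
\item $(\pi_j,g_j)$ fits $\gamma'$, and $|g_j^*\gamma-\gamma'|\le K/s$;
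\item $|g_jv-hv|\le Cs$ for every $v\in\pi_j$;
\item the $g_j\pi_j$ form a chain with jumps at most $C$, whose ends are within $C$ of the ends of $h\pi$.
\end{itemize}
\end{lemma}

\pf Move a parameter $\gamma(t)$ along the segment from $h^*\gamma$ to $\gamma'$. We maintain a list of pieces that fit it, starting from $(\pi,h)$.

By Lemma~\ref{geo}(ii), a piece $(\pi',g)$ can cease to fit only when $\gamma(t)$ crosses a wall whose mirror is within distance $2$ of $g\pi'$. By Lemma~\ref{geo}(iii), only finitely many such walls meet the segment. At such a crossing, let $\sigma$ be the reflection and let $S$ be the strip of half-width $2$ about its mirror. \emph{Split} the piece into three parts, the middle one running from the first to the last vertex whose image lies in $S$. Keep $g$ on the outer parts, and use $\sigma g$ on the middle part.

The outer parts avoid $S$, so they still fit. For small $\delta>0$, the middle part with $\sigma g$ fits $\sigma^*\gamma(t-\delta)$, by Lemma~\ref{geo}(i). That parameter lies just beyond the wall, and no other wall passes through $\gamma(t)$. So the middle part also fits $\gamma(t+\delta)$.

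Since $\sigma^*$ fixes $\gamma(t)$, a split does not change $|g^*\gamma-\gamma(t)|$. This distance is therefore at most the length traveled, which is at most $K/s$.

We now count the splits of the pieces that contain a fixed vertex $v$. Put $D=Ks+2$. At each of them, the image of $v$ is within $D$ of the mirror and moves by at most $2D$. Walls have at most five directions. So among six successive splits two have parallel mirrors, and these are at distance at most $12D$. Their walls are distinct, and by Lemma~\ref{geo}(iii) they are at least $1/(48D)$ apart.

It follows that $v$ takes part in at most $N=6(1+48DK/s)$ splits, a number bounded in terms of $K$. There are at most $3^N$ final pieces, and each vertex has moved by at most $2DN$. An endpoint of a piece moves only when its image lies in $S$, and then by at most $4$. Hence all jumps are at most $1+8N$, and the two ends move by at most $4N$. \epf

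\subsection{Folding a path}

The next step straightens a path by reflections, in the spirit of the Hammersley-Welsh unfolding of self-avoiding walks \cite{HW}. The mirrors must be chosen so that the phason displacement does not grow with the number of reflections.

\begin{lemma}\label{fold}
There is $C_1$ with the following property for all $s\ge1$ and all integers $M\ge1$. Let $\pi$ be a self-avoiding path in $G_\gamma$ that reaches distance $2Ms$ from its starting point $z_0$. Then an initial part of $\pi$ can be cut into at most $2M+1$ pieces $\pi_j$, with maps $h_j\in\Gamma$, so that:
\begin{itemize}
\item $\mathrm{diam}\,\pi_j\le12s$ and $|h_j^*\gamma-\gamma|\le C_1/s$;
\item the $h_j\pi_j$ form a chain from $z_0$ with jumps at most $1$;
\item for some $e\in\{\pm1,\pm i\}$, the chain stays within $12s$ of the segment $[z_0,z_0+Mse]$, and ends at least $Ms/2-1$ ahead of $z_0$ in direction $e$.
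\end{itemize}
\end{lemma}

\pf For $t\in\Lambda$, the reflection $z\mapsto t+\bar t-\bar z$ has mirror $\mathrm{Re}\,z=\mathrm{Re}\,t$ and starred line $\mathrm{Re}\,w=\mathrm{Re}\,t^*$. The reflection $z\mapsto t-\bar t+\bar z$ plays the same role for imaginary parts.

View $\pi$ as a continuous curve. We fold its real coordinate at a scale $r$, in stages. Let $h$ be the map currently applied to the remaining curve, initially the identity. A stage starts at some abscissa $p$.
\begin{itemize}
\item[(1)] Find the side on which the remaining curve first leaves $(p-r,p+r)$. If it never leaves, the stage never ends. Every stage but the first starts on a vertical mirror. We may then reflect the remaining curve in that mirror, and so choose the side.
\item[(2)] On that side choose a vertical mirror at distance between $r/2$ and $r$ from $p$, whose starred line passes within $C/r$ of the midpoint of $\gamma$ and $h^*\gamma$. Lemma~\ref{geo}(iv) provides one.
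\item[(3)] End the stage when the curve reaches that mirror.
\end{itemize}
Reflection in the chosen mirror gives $|\mathrm{Re}(h^*\gamma-\gamma)|\le2C/r$, and not reflecting leaves this quantity unchanged. So the bound holds at all times. The imaginary coordinate is folded in the same way. The two foldings commute, and neither affects the other coordinate of the curve or of $h^*\gamma$.

We use two rules. To \emph{advance}, take $r=s$ and always choose the side taken in the first stage. To \emph{confine}, take $r=5s$ and always choose the side toward $z_0$. A confined coordinate stays within $10s$ of its initial value.

Consider the advancing rule on each coordinate separately. Until it completes $M$ stages, the original coordinate stays within $Ms$ of its initial value. So it completes $M$ stages for at least one coordinate. Stop at the first such time, advance that coordinate, and confine the other.

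A completed confining stage changes the other coordinate by at least $2.5s$. Within one advancing stage a coordinate varies by at most $2s$. So each completed confining stage contains the end of an advancing stage of that coordinate, and there are at most $M$ of them.

Cut the path at the ends of all stages used. The advanced coordinate gains between $s/2$ and $s$ per stage, and never falls more than $s$ behind $z_0$. This gives the three claims. \epf

\subsection{Independent copies}

The moved pieces may overlap, so they must first be made independent and then joined again. Let $\omega,\omega_1,\dots,\omega_m$ be independent configurations. The first lemma uses the splitting argument of van den Berg and Kesten \cite{BK}.

\begin{lemma}\label{split}
Let $\mathcal F$ be a finite family of $m$-tuples $(\pi_1,\dots,\pi_m)$ of pairwise vertex-disjoint paths. Then
\[
\PP[\text{some tuple is open in }\omega]\le\PP[\text{some tuple has each }\pi_j\text{ open in }\omega_j].
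\]
\end{lemma}

\pf Replace the state of one vertex $v$ at a time by $m$ independent copies, the $j$th to be used by $\pi_j$. Condition on everything at the other vertices. Each tuple uses at most one arrow out of $v$. So the event is either certain, or says that the state of $v$ lies in $E_1\cup\dots\cup E_m$, where $E_j$ is the increasing event that it completes some tuple through $\pi_j$. After the replacement, it says that the $j$th copy lies in $E_j$ for some $j$. By (P2), $\PP[\bigcap E_j^c]\ge\prod\PP[E_j^c]$, so the probability does not decrease. \epf

\begin{lemma}\label{join}
Let $U$ be a finite set of vertices, let $X,Y\subset U$, and let $J\ge1$. Consider chains in $U$ from $X$ to $Y$ with jumps at most $J$. The probability that some such chain $(\pi_1,\dots,\pi_m)$ has each $\pi_j$ open in $\omega_j$ is at most the probability that some such chain of at most $m$ paths is open in $\omega$.
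\end{lemma}

\pf Let $U_1$ be the set reached from $X$ by open paths in $U$. Let $U_{j+1}$ be the set reached by open paths in $U$ from vertices within distance $J$ of $U_j$. These increasing sets can be explored in turn, revealing only the states of their own vertices. By (P1), we may therefore construct a configuration with the law of $\omega$ by reading the states on $U_{j+1}\setminus U_j$ from $\omega_{j+1}$, and those on $U_1$ from $\omega_1$.

Take a chain with each $\pi_j$ open in $\omega_j$. Clearly $\pi_1$ ends in $U_1$. Suppose that $\pi_j$ ends in $U_j$. If $\pi_{j+1}$ does not itself end in $U_j$, consider its part after its last visit to $U_j$, or all of it if there is no visit. This part starts within $J$ of $U_j$ and avoids $U_j$. It is open in $\omega_{j+1}$, so it lies in $U_{j+1}$. By induction $U_m$ meets $Y$. \epf

\subsection{Crossings at the threshold}

\begin{lemma}\label{core}
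There are constants $K,r_0,c,C$ such that the following holds for every $\lambda$. If $r\ge r_0$ and $a_\lambda(Kr)\ge\varepsilon_0$, then on every lattice, for every $z$ and either orientation,
\begin{equation}\label{tail}
\PP_\lambda[T(z,r)\ge m]\le Ce^{-cm}\qquad(m\ge0).
\end{equation}
\end{lemma}

\pf \emph{Step 1: moving a path.} Let $s$ be large, and let $M$ be a constant fixed below. Suppose $a_\lambda(Ms)\ge\varepsilon_0$. Then for some $\gamma$ there is a ball $B$ of radius $3Ms+1$ which, with probability at least $\varepsilon_0/2$, contains an open self-avoiding path reaching distance $2Ms$ from its start $z_0$. Apply Lemma~\ref{fold} to such a path, chosen by a fixed rule. Some direction $e$ results with probability at least $\varepsilon_0/8$. Fix this $e$.

Now take any target lattice $G_{\gamma'}$ and any point $z'$. By Lemma~\ref{geo}(iv), choose $t\in\Lambda$ with $|z_0+t-z'|\le s$ and $|\gamma+t^*-\gamma'|\le C/s$. Translate the folded chain by $t$, and apply Lemma~\ref{flip} to each piece.

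The constant in the hypothesis of Lemma~\ref{flip} does not depend on $M$. So there is $C_2$, \emph{independent of $M$}, with the following property. We obtain disjoint open paths $\pi_1,\dots,\pi_m$ in $B$ and maps $g_1,\dots,g_m$, each pair fitting $\gamma'$. Their images form a chain with bounded jumps. The chain lies in the set $U$ of vertices within $C_2s$ of $[z',z'+Mse]$. It starts within $C_2s$ of $z'$ and ends at least $Ms/2-C_2s$ ahead of $z'$.

Put $r=400C_2s$, and fix $M$ with $Ms/2\ge 2r+4C_2s$. This determines $K=Ms/r$ and bounds $m$ by a constant.

\emph{Step 2: the probability.} Each $g_j$ satisfies $|g_j^*\gamma-\gamma'|\le C/s$ and maps a point of $B$ into $U$. Two such maps with the same linear part differ by a translation $t'$ with $|t'|\le Cs$ and $|t'^*|\le C/s$. Lemma~\ref{geo}(iii) bounds the number of such $t'$ independently of $s$. Hence one fixed sequence $(g_1,\dots,g_m)$ works with probability at least $c$.

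For that sequence, apply Lemma~\ref{split} to the family of all tuples with the properties listed in Step 1. Then transport the $j$th copy by $g_j$. By (P1), this preserves the law of the states at all vertices that fit. We get a chain in $U$ whose paths are open in independent configurations on $G_{\gamma'}$.

Lemma~\ref{join} gives such a chain in a single configuration, still with probability at least $c$. Each jump can be replaced by a lattice path of bounded length. As $z'$ is arbitrary, there is a constant $k_0$ such that
\begin{equation}\label{thin}
\PP_\lambda[T(R)\le k_0]\ge c
\end{equation}
for every rectangle $R$ of width $r/100$ and length $2r$ in direction $e$, on every lattice. By Lemma~\ref{geo}(i), the same holds in all directions $\pm\zeta^je$.

\emph{Step 3: the tail.} Let $V_j$ be the set of vertices reached inside $R$, from its starting side, at cost at most $j$. It can be explored by revealing only the states of its own vertices. Given these states, resample them and keep all other states. The result is a configuration independent of the exploration.

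If this configuration has a crossing of cost at most $k_0$, follow that crossing after its last visit to $V_j$. This shows $T(R)\le j+k_0+1$ in the original configuration. Thus
\[
\PP_\lambda[T(R)>j+k_0+1]\le(1-c)\,\PP_\lambda[T(R)>j],
\]
and $T(R)$ has an exponential tail.

\emph{Step 4: circuits.} Take a regular octagon or decagon centered at $z$, with apothem $3r/2$ and sides in the directions $\pm\zeta^je$. Center one of the above rectangles on each side, directed according to the chosen orientation. These rectangles lie in the annulus, and consecutive ones cross each other completely. By planarity their crossing paths meet and contain a circuit around $z$. So $T(z,r)$ is at most a sum of ten or fewer variables with exponential tails. \epf

\noindent\textit{Proof of Theorem~\ref{t2}.} By Eq.~(\ref{lc}), the bound (\ref{tail}) holds for all $r\ge r_0$.

(a) Always $T(R)\le C\rho n$, so we may assume $m\le C\rho n$. Let $j=\lfloor c_\rho m\rfloor$, with $c_\rho$ small. We may assume $j\ge1$, and we have $r=n/(5j)\ge r_0$.

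Divide $R$ into $j$ lengthwise strips of width $5r$. Along the axis of each strip, place annuli with radii $r$ and $2r$ at spacing $3r/2$, extending just beyond both ends. Their number $N$ satisfies $j\le N\le C\rho j$.

Circuits in consecutive annuli intersect, because their interiors overlap and neither interior contains the other. Each circuit can be followed from any of its vertices to any other. So the strip is crossed at a cost at most the sum $\Sigma$ of the $N$ circuit costs.

Annuli three or more places apart are independent. By Eq.~(\ref{tail}) and H\"older's inequality, $\mathbb E\,e^{c\Sigma}\le C^N$. Hence $\PP[\Sigma\ge C'N]\le e^{-N}\le e^{-j}$ for a constant $C'$. For small $c_\rho$ we have $C'N\le m$. The $j$ strips are independent, so $\PP[T(R)\ge m]\le e^{-j^2}$.

(b) Choose $k$ with $\PP_{\lambda_c}[T(R)\le k]\ge1/2$. An optimal crossing can be taken self-avoiding, so its closed arrows start at distinct vertices. By (P3), they all open at $\lambda_c-\varepsilon$ with probability at least $(\varepsilon/8)^k$. This is the sprinkling argument of Ref.~\cite{ACCFR}.

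For the first bound, there are at most $Cn^{2k}$ sets of $k$ or fewer arrows in $R$. So for one fixed set, declaring its arrows open produces a crossing with probability at least $cn^{-2k}$. By (P2), requiring these arrows to be open costs only a constant factor.

(c) A directed path that stays in a region and meets $m$ paths separate in that region has cost at least $m-1$. Apply (a) to the horizontal middle third of the square, lengthened slightly at both ends. Squares of bounded size are covered by enlarging $C$.

(d) Step 4 above and part (a) give $\PP[T(z,r)\ge m-1]\le e^{-cm^2}$ for $m\ge m_0$. The annulus with radii $r$ and $r'$ contains $\lfloor\log_3(r'/r)\rfloor$ disjoint annuli with radii $3^jr$ and $2\cdot3^jr$. If there are $m$ separate crossings, every circuit in each of them costs at least $m-1$. Independence gives the bound. \epf

\subsection{Away from the threshold}

As in the work of Duminil-Copin, Kozma and Tassion on $\mathbb Z^d$ \cite{DKT}, one finite-size statement controls both sides of the transition.

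\begin{lemma}\label{sharp}
There are constants $A$ and $C$ with the following property. Let $0<2\varepsilon\le\lambda$ and $N_\varepsilon=\exp(C\varepsilon^{-A})$. If $a_\lambda(n)\ge\varepsilon_0$ for all $10\le n\le N_\varepsilon$, then $b_{\lambda-2\varepsilon}(n)<\varepsilon_0$ for some $10\le n\le N_\varepsilon$.
\end{lemma}

\pf Let $\mu\in[\lambda-2\varepsilon,\lambda-\varepsilon]$ and $r_0\le r\le N_\varepsilon/K$. By Lemma~\ref{core}, there is a constant $k$ such that $\PP_\lambda[T(z,r)\le k]\ge1/2$. By (P3) and (P2), the annulus contains open circuits of both orientations at parameter $\mu$ with probability at least $q=c\varepsilon^{2k}$. Disjoint annuli are independent. So for $d\le N_\varepsilon/K$, the probability of a barrier between $B(v,2)$ and distance $d$ from $v$, in either direction, is at most $C(1+d)^{-cq}$.

Put $n=N_\varepsilon/(3K)$. Let $E$ be the event that a barrier goes from $B(z,n)$ to the outside of $B(z,3n)$, and let $f(\mu)=\PP_\mu[E]$. The circuits give $f(\lambda-\varepsilon)\le1-q$.

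We use the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}. Suppose that a randomized algorithm decides an event by querying independent variables, and queries the variable $v$ with probability $\delta_v$. Then the variance of the indicator of the event is at most $\sum_v\delta_vI_v$. Here $I_v$ is the probability that resampling the variable $v$ changes the outcome.

Following Ref.~\cite{DRT}, choose a radius uniformly in $[n,3n]$. Within the annulus, explore all barriers that start or end at a tile meeting the circle of that radius. This decides $E$. Averaging the above bound over the radius gives $\delta_v\le Cn^{-cq}$.

Next, $I_v$ is at most the probability $I'_v$ that $E$ occurs when all arrows of $v$ are closed, but not when they are all open. Consider lowering $\mu$ by a small amount $\delta$. With probability at least $\delta\,((1-\mu)/8)^8$, the state of $v$ changes from empty to full. For this it suffices that its first update has $u\in[\mu-\delta,\mu)$ and that its first updates contact all neighbors. The hypothesis at $n=10$ keeps $\lambda$ away from $1$. Therefore
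\[
f'(\mu)\ge c\sum_v I'_v\ge c\,n^{cq}f(\mu)\left(1-f(\mu)\right).
\]
Integrating the derivative of $\log[f/(1-f)]$ gives
\[
f(\lambda-2\varepsilon)\le q^{-1}\exp\left(-c\,\varepsilon\, n^{cq}\right).
\]
Take $A=2k+1$ and $C$ large. The right side is then below $\varepsilon_0/2$, uniformly in the lattice and in $z$. \epf

\noindent\textit{Proof of Theorem~\ref{t1}.} We first record what follows from $b_\lambda(n)<\varepsilon_0$. By the barrier version of Eq.~(\ref{peierls}), there is almost surely no infinite barrier.

Consider a closed barrier around a vertex $x$ whose farthest point is at distance about $jn$. It starts in one of $O(j)$ balls of radius $n$, and travels a distance of order $jn$. Summing over $j$ gives
\begin{equation}\label{loop}
\PP_\lambda[\text{a closed barrier surrounds $x$ and leaves $B(x,r)$}]\le Ce^{-r/(Cn)}.
\end{equation}
A finite outbreak is surrounded by a closed barrier, so the same bound holds for finite outbreaks of radius at least $r$.

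Choose $r$ so that the bound (\ref{loop}) is at most $1/4$, and let $y$ be any vertex. Require that no such barrier exists around $x$ or around $y$. Require also that all arrows within distance $r+2$ of $x$ or $y$ are open. By (P2), this has probability at least $c(\lambda)>0$. On this event no closed barrier surrounds $x$ or $y$. The outbreak from $x$ is then infinite and contains $y$.

For small $\lambda>0$ we have $b_\lambda(10)<\varepsilon_0$, so infinite outbreaks occur. Eq.~(\ref{peierls}) then forces $a_\lambda(n)\ge\varepsilon_0$ for all $n$. Hence $\lambda_c>0$.

If $\lambda<\lambda_c$, apply Lemma~\ref{sharp} at $\lambda_c$ with $2\varepsilon=\lambda_c-\lambda$. The preceding paragraphs give (a) and (b).

If $\lambda>\lambda_c$, Eqs.~(\ref{lc}) and (\ref{peierls}) show that outbreaks are finite. Put $3\varepsilon=\lambda-\lambda_c$. If the hypothesis of Lemma~\ref{sharp} held at $\lambda$, there would be infinite outbreaks at $\lambda_c+\varepsilon$, which we have just excluded. So $a_\lambda(n)<\varepsilon_0$ for some $n\le N_\varepsilon$, and Eq.~(\ref{peierls}) gives (a).

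For (c), an open crossing of the square is an open path of diameter at least $L/2$. By planar duality, the absence of a crossing produces a barrier of diameter at least $L/2$ that meets the square. Apply Eq.~(\ref{peierls}), for open paths or for barriers, and sum over the $O(L^2)$ starting points. \epf

\section{Conclusions}

We proved that the asynchronous SIR model has one sharp threshold on all Penrose lattices and one on all Ammann-Beenker lattices. These are the quantities estimated numerically in Ref.~\cite{Santos}. On both sides of the threshold, the correlation length is at most $\exp(C|\lambda-\lambda_c|^{-A})$.

At the threshold, rectangles of every size are crossed after a bounded number of extra contacts. The number of separate spanning outbreaks has a Gaussian tail, and the multi-arm exponents grow at least quadratically. These bounds have the form known for periodic planar percolation, and they hold uniformly in the phason parameter.

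Three questions remain open: removing the extra contacts from the crossing estimate, proving extinction at $\lambda_c$, and identifying the critical exponents.

\end{document}
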